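# The exact complexity of nonemptiness, universality and containment for finite-word hyperautomata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of nonemptiness for finite-word hyperautomata in every quantifier prefix class. Each class is complete for NL, PSPACE, $\mathrm{DSPACE}(n^{O(\log n)})$ or $\Sigma^1_1$. The class $\exists^*\forall^*$, previously stated to be PSPACE-complete, is complete for $\mathrm{DSPACE}(n^{O(\log n)})$ and so is not in PSPACE. The class $\forall\exists$ is $\Sigma^1_1$-complete already for deterministic automata with two states, which is optimal. We also close the gaps that Bonakdarpour and Sheinvald left open for universality and containment.

## 1. Definitions and previous results

A *hyperword* is a nonempty set $S\subseteq\Sigma^*$. A $k$-tuple of words is read as a sequence of *columns* in $(\Sigma\cup\{\#\})^k$, after padding the shorter words with $\#$ to the length of the longest.

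A *nondeterministic finite-word hyperautomaton* (NFH) [1] has the form
$$\mathcal A=Q_1x_1\cdots Q_kx_k.\,A,$$
where $k\ge1$, each $Q_i$ is $\exists$ or $\forall$, and $A$ is an NFA over columns. It accepts $S$ if the sentence "$Q_1x_1\in S\cdots Q_kx_k\in S$: $A$ accepts $(x_1,\dots,x_k)$" is true. The set of accepted hyperwords is $\mathfrak L(\mathcal A)$. We call $\mathcal A$ *deterministic* if $A$ is a DFA, possibly with missing transitions.

As in [1], transitions are listed explicitly, without wild cards. The *size* of an NFH is the length of its description. A *label* is a column that occurs on some transition.

A *prefix class* is described by a nonempty word over $\exists,\forall,\exists^*,\forall^*$. If no universal symbol precedes an existential one, we write the class as $\exists^p\forall^q$ with $p,q\in\mathbb N\cup\{*\}$, where $*$ means unbounded. *Bounded nonemptiness* asks whether a given NFH accepts a hyperword with at most $b$ words, for a given $b$.

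**Previous results.** Bonakdarpour and Sheinvald [1] state the following.

- Nonemptiness is undecidable for $\forall\exists\exists$ (Theorem 4), NL-complete for $\exists^*$ and $\forall^*$ (Theorem 5), and PSPACE-complete for $\exists^*\forall^*$ (Theorem 6).
- Bounded nonemptiness is PSPACE-complete (Theorem 9).
- Universality for $\forall^*\exists^*$ is in EXPSPACE (Theorem 12).
- Containment is PSPACE-complete for $\exists^*\subseteq\forall^*$ and for $\forall^*\subseteq\exists^*$. It is in EXPSPACE for $\exists^*\forall^*\subseteq\forall^*\exists^*$ (Theorem 16).

They leave the precise lower bounds for universality and containment open. Their earlier paper [2] states PSPACE-completeness for containment of each of $\exists^*,\forall^*,\exists^*\forall^*$ in each of $\exists^*,\forall^*$. Frenkel and Sheinvald [3] record undecidability for $\forall\exists$, and study realizability and context-free extensions.

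High undecidability is known in closely related settings. The existence of an infinite path in an automatic successor tree is $\Sigma^1_1$-complete (Kuske and Lohrey [4]). So is HyperLTL satisfiability, even over finite traces (Fortin, Kuijer, Totzke and Zimmermann [5]). We therefore do not count $\Sigma^1_1$-hardness without a state bound as new.

For HyperLTL, $\exists^*\forall^*$ satisfiability and satisfiability by a bounded number of traces are EXPSPACE-complete [6, 7]. These lower bounds do not transfer directly to NFH, because formulas can be exponentially more succinct than automata.

## 2. Results

Logarithms are to base 2. Put
$$\mathsf Q_{\log}=\bigcup_c\mathrm{DSPACE}(n^{c\log n}),\qquad \mathsf Q_{\log\log}=\bigcup_c\mathrm{DSPACE}(n^{c\log\log n}).$$
Both classes are closed under complement and under polynomial-time reductions. By the space hierarchy theorem,
$$\mathrm{PSPACE}\subsetneq\mathsf Q_{\log\log}\subsetneq\mathsf Q_{\log}\subsetneq\mathrm{EXPSPACE}.$$
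Completeness refers to many-one reductions. They are logspace for NL, computable for $\Sigma^1_1$ and $\Pi^1_1$, and polynomial-time otherwise.

**Theorem 1 (nonemptiness).** *If a prefix class has a universal quantifier before an existential one, then:*

**(a)** *Nonemptiness is $\Sigma^1_1$-complete, even for deterministic NFH with two states. It is also $\Sigma^1_1$-complete for deterministic NFH over two letters. With one state, or with one letter, it is decidable for all prefixes.*

*For the remaining classes $\exists^p\forall^q$, nonemptiness is:*

**(b)** *$\mathsf Q_{\log}$-complete if $p=q=*$, even for deterministic NFH over $\{0,1\}$;*

**(c)** *PSPACE-complete if $p=*$ and $q\ge1$ is finite, or if $p\ge2$ is finite and $q=*$;*

**(d)** *NL-complete otherwise.*

**Theorem 2 (bounded nonemptiness).** *Bounded nonemptiness is $\mathsf Q_{\log}$-complete when $b$ is written in unary. It is EXPSPACE-complete when $b$ is written in binary, already for the prefix $\forall\exists$.*

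**Theorem 3 (universality).** *Universality is $\Pi^1_1$-complete for every prefix class with an existential quantifier before a universal one. For the remaining classes $\forall^p\exists^q$, it is $\mathsf Q_{\log}$-complete if $p=q=*$, and PSPACE-complete otherwise.*

**Theorem 4 (containment).** *Deciding $\mathfrak L(\mathcal A)\subseteq\mathfrak L(\mathcal B)$ is complete for the following classes.*

| | $\mathcal B\in\exists^*$ | $\mathcal B\in\forall^*$ | $\mathcal B\in\forall^*\exists^*$ |
|---|---|---|---|
| $\mathcal A\in\forall^*$ | PSPACE [1] | $\mathsf Q_{\log\log}$ | $\mathsf Q_{\log}$ |
| $\mathcal A\in\exists^*$ | EXPSPACE | PSPACE [1] | EXPSPACE |
| $\mathcal A\in\exists^*\forall^*$ | EXPSPACE | $\mathsf Q_{\log}$ | EXPSPACE |

*It is $\Pi^1_1$-complete if the class of $\mathcal A$ has $\forall$ before $\exists$, or the class of $\mathcal B$ has $\exists$ before $\forall$.*

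The main new results are the two-state bound and all the completeness results for $\mathsf Q_{\log\log}$, $\mathsf Q_{\log}$ and EXPSPACE. In particular:

- Theorem 3 strictly improves the EXPSPACE upper bound of [1] for universality, and the new bound is tight.
- The PSPACE upper bounds in Theorems 6, 7 and 9 of [1] are false. So are four of the six containment bounds in [2]. Section 4.4 locates the error.

We use two routine transformations.

*Unused variables.* A fixed number of unused variables can be added at polynomial cost. Delete the transitions labelled entirely by $\#$, which are never used. Allow all letters on the new tracks. Then add loops at accepting states for the columns whose old tracks are all $\#$. This preserves determinism and the number of states.

*Binary coding.* In a $\forall\exists$-NFH, we can replace the letters by binary blocks of equal length and accept only correctly coded pairs. This has polynomial cost. It preserves determinism and the cardinalities of accepted hyperwords.

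## 3. Upper bounds

The first lemma is a precise form of an observation in [1]. In this section, a column beyond the end of a tuple is taken to consist entirely of $\#$.

**Lemma 5.** *If an NFH of size at most $n$ with $q$ universal variables accepts a hyperword with at least two words, then $2^q\le n+1$.*

*Proof.* Take distinct words $u,v$ in the hyperword, and a position where they differ after padding. Each of the $2^q$ assignments of $u,v$ to the universal variables extends to an accepted tuple. These tuples have pairwise different columns at the chosen position. Each such column is a label or consists entirely of $\#$. ∎

**Lemma 6.** *Let $\mathcal A,\mathcal B$ have total size $n$. Suppose $\mathcal A$ has $q$ universal variables and $\mathcal B$ has $e$ existential variables. Whether $\mathfrak L(\mathcal A)\setminus\mathfrak L(\mathcal B)$ contains a hyperword with exactly $s$ words can be decided in space polynomial in*
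$$n+s+s^q+\min\{s^e,(n+1)^{s-1}\}.$$

*Proof.* By Savitch's theorem, a nondeterministic algorithm suffices. Guess $S=\{w_1,\dots,w_s\}$ column by column, checking that the padding is legal and that the words are distinct.

For an automaton with $k$ variables, each $\zeta:[k]\to[s]$ specifies a tuple $(w_{\zeta(1)},\dots,w_{\zeta(k)})$. We can *track* $\zeta$ by maintaining the set of states reached on this tuple, ignoring columns in which the whole tuple has ended. This takes space polynomial in $n+s$. At the end, we know whether the tuple is accepted.

To certify $S\in\mathfrak L(\mathcal A)$, guess in advance the index of each existential variable as a function of the indices of the preceding universal variables. Track the resulting $s^q$ tuples and check that all are accepted. Dually, $S\notin\mathfrak L(\mathcal B)$ can be certified by tracking $s^e$ tuples and checking that all are rejected.

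There is a second way to handle $\mathcal B$. Any $s$ distinct words are pairwise separated by some set of $t\le s-1$ positions: keep adding a position that splits a class of words not yet separated. Guess in advance the corresponding columns
$$\kappa_1,\dots,\kappa_t:[s]\to\Sigma\cup\{\#\}.$$
Check that they separate all indices, and check during the simulation that each of them occurs.

If the NFA of $\mathcal B$ accepts the tuple specified by $\zeta$, then each $\kappa_j\circ\zeta$ is a label or consists entirely of $\#$. Moreover, the sequence $(\kappa_j\circ\zeta)_{j\le t}$ determines $\zeta$. So there are at most $(n+1)^{s-1}$ candidates for accepted tuples. List them by enumerating these sequences and decoding each coordinate, and track them all.

At the end we know exactly which tuples are accepted. The quantifier prefix of $\mathcal B$ can then be evaluated over $[s]$ by depth-first search, in additional space polynomial in $n+s$. ∎

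We now derive the upper bounds. The case $s=1$ of Lemma 6 always takes polynomial space. For $s\ge2$, Lemma 5 lets us assume
$$q\le\log(n+1).\tag{1}$$

**Containment.** Let $\mathcal A$ have prefix $\exists^p\forall^q$ and $\mathcal B$ have prefix $\forall^{p'}\exists^e$, with integer exponents. In a counterexample $S$, choose $p$ words witnessing acceptance by $\mathcal A$ and $p'$ words witnessing rejection by $\mathcal B$. Every nonempty subset of $S$ containing these words is again a counterexample. So it suffices to apply Lemma 6 for
$$s\le\max(1,p+p')\le n.\tag{2}$$
This gives EXPSPACE in every entry of the table.

If $e=0$, then (1) and (2) give space $n^{O(\log n)}$. If also $q=0$, they give polynomial space.

Suppose next that $p=0$. We claim that $s=O(\log n)$ suffices. If $2^{p'}\le n+1$, this follows from (2). Otherwise $\mathcal B$ rejects every non-singleton by Lemma 5. Since $\mathfrak L(\mathcal A)$ is closed under nonempty subsets, $s\le2$ then suffices. Consequently,
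$$s^q=n^{O(\log\log n)},\qquad (n+1)^{s-1}=n^{O(\log n)}.$$
This gives $\mathsf Q_{\log}$ for $\forall^*\subseteq\forall^*\exists^*$, and $\mathsf Q_{\log\log}$ when $e=0$. If $p=p'=0$, then $s=1$ and we get PSPACE.

**Universality.** This is containment with an always-accepting one-variable $\forall$-NFH on the left. It is therefore in $\mathsf Q_{\log}$ for $\forall^*\exists^*$. If $p'$ is fixed, then $(n+1)^{s-1}$ is polynomial. If $e$ is fixed, then $s^e$ is polynomial. Both cases are in PSPACE.

**Nonemptiness.** Take for $\mathcal B$ an always-rejecting NFH with $e=0$. For the prefix $\exists^p\forall^q$, only the $p$ existential witnesses are needed, so $s\le\max(1,p)$ suffices. By (1), $s^q=n^{O(\log n)}$. This quantity is polynomial if $p$ or $q$ is fixed.

**Bounded nonemptiness.** Use the same $\mathcal B$ and try all $s\le b$. Let $n$ now be the whole input length. For unary $b$, (1) gives $s^q=n^{O(\log n)}$. For binary $b$, we have $s^q\le2^{n^2}$.

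**Arbitrary prefixes.** The condition $S\in\mathfrak L(\mathcal A)$ is arithmetical in the set parameter $S$. So nonemptiness is in $\Sigma^1_1$, and universality and containment are in $\Pi^1_1$. When the prefix is part of the input, the same bounds follow by guessing Skolem functions together with $S$.

## 4. Four lower bounds from one construction

We encode a computation as a word in which every cell carries an address, and use a tuple of quantified words to select the address to check. Selecting addresses by quantified words is an idea from [1, Theorems 6 and 11]. Universally quantified letters play a related role in parameterized regular expressions [8]. Our encoding controls the address range, the number of variables and the number of labels separately.

### 4.1 Computations and tests

Fix a deterministic one-tape Turing machine $M$ that decides a language using only the cells $1,\dots,\sigma(n)$, where $\sigma(n)\ge n$. Assume that $M$ halts on cell 1 and then repeats its halting configuration forever. Let $u$ be an input of length $n\ge4$, and let $N>\sigma(n)$.

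Write each configuration as a separator $\triangleright$ followed by $N-1$ cell symbols, with the state attached to the scanned cell. Concatenating the configurations gives a sequence $z_0z_1\cdots$ over a fixed alphabet $C$. There is a fixed function $f:C^3\to C$, with $f(\cdot,\triangleright,\cdot)=\triangleright$, such that
$$z_0\cdots z_N\in\triangleright\,I(u)\,\square^*\,\triangleright,\qquad z_{t+N+1}=f(z_t,z_{t+1},z_{t+2})\quad(t\ge0).\tag{3}$$
Here $I(u)$ is $u$ with the initial state attached to its first letter, and $\square$ is the blank. The conditions (3) determine the sequence. The machine accepts $u$ if and only if some $z_t$ carries the accepting state.

Choose parameters $r\ge2$ and $g,h\ge1$, and put
$$d=gh,\qquad N=r^d,\qquad \Gamma=C\sqcup\big([g]\times\{0,\dots,r-1\}\big),\qquad m=|\Gamma|=gr+|C|.$$
We require $N>\sigma(n)$. For $i\in[d]$, let
$$\Delta_i=\{\lceil i/h\rceil\}\times\{0,\dots,r-1\}.$$
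Each letter of $\Gamma$ belongs to $\Delta_i$ for at most $h$ indices $i$. An *address* is a word in $\Delta_1\cdots\Delta_d$. Its second components represent an element of $\mathbb Z_N$ in base $r$, least significant digit first.

Fix a *header* $H$ that lists every letter of $\Gamma$ exactly once. Let $F\subseteq\Gamma^*$ consist of the words $HB_0\cdots B_T$ such that:

- each block $B_t$ is an address followed by a symbol $c_t\in C$;
- $B_0$ has address 0;
- some later block has address 0, and the first such block $B_t$ satisfies $c_0\cdots c_t\in\triangleright I(u)\square^*\triangleright$;
- some $c_t$ carries the accepting state.

A DFA for $F$ can be built in time polynomial in $n,r,g,h$.

For an address $a$, a word of $F$ *passes test $a$* if the following two conditions hold.

1. If $B_t$ has address $a$ and $t<T$, then $B_{t+1}$ has address $a+1\bmod N$.
2. If $t<t'$ are successive occurrences of address $a$, with $t+3\le t'<T$, then $c_{t'+1}=f(c_t,c_{t+1},c_{t+2})$.

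Call $w\in F$ *good* if it passes every test.

**Lemma 7.** *A good word exists if and only if $M$ accepts $u$.*

*Proof.* In a good word, condition 1 forces $B_t$ to have address $t\bmod N$. The definition of $F$ then gives $c_t=z_t$ for $t\le N$. Condition 2 and (3) extend this equality to all $t\le T$. So some $z_t$ carries the accepting state.

Conversely, if $M$ accepts, take a long enough prefix of $z_0z_1\cdots$, insert the addresses $t\bmod N$, and prepend $H$. ∎

### 4.2 The error detector

For $w\in\Gamma^*$ and $\gamma\in\Gamma$, let $\chi_\gamma(w)\in\{0,1\}^{|w|}$ mark the positions where $w$ has the letter $\gamma$. Put
$$\chi(w)=(\chi_\gamma(w))_{\gamma\in\Gamma},\qquad S_w=\{\chi_\gamma(w):\gamma\in\Gamma\}.$$
The columns of $\chi(w)$ are unit vectors $\mathbf e_\gamma\in\{0,1\}^\Gamma$. Relabelling the DFA for $F$ gives a DFA $V$, on variables $\bar x=(x_\gamma)_{\gamma\in\Gamma}$, that accepts exactly $\chi(F)$.

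**Lemma 8.** *In time polynomial in $n,r,g,2^h$ one can build a DFA $E$ on the variables $\bar x$ and $\bar y=(y_1,\dots,y_d)$ such that:*

**(E1)** *if $E$ accepts $(\bar x,\bar y)$, then $\bar x\in\chi(F)$;*

**(E2)** *a word $w\in F$ is good if and only if $E$ rejects $(\chi(w),\bar y)$ for every $\bar y\in S_w^d$.*

*Proof.* The automaton has transitions only on the columns in
$$\Lambda=\{(\mathbf e_\gamma,\beta):\ \gamma\in\Gamma,\ \beta\in\{0,1\}^d,\ \beta_i=0\text{ whenever }\gamma\notin\Delta_i\}.$$
There are at most $m2^h$ of these. It runs $V$ on the first component and accepts only if $V$ does. This ensures (E1).

Let $w\in F$. Every $\bar y\in S_w^d$ has the form $y_i=\chi_{a_i}(w)$ for some $a\in\Gamma^d$. If $a_i\notin\Delta_i$ for some $i$, the occurrence of $a_i$ in the header produces a column outside $\Lambda$, and $E$ rejects.

Otherwise $a$ is an address and all columns lie in $\Lambda$. At the $i$-th digit of any block, the bit $\beta_i$ says whether that digit equals $a_i$. So by counting positions within a block, $E$ can recognize the blocks with address $a$, without storing $a$. It checks test $a$ as follows.

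*Condition 1.* While reading an address, $E$ records the least index $i$ whose digit is not $r-1$, together with that digit's value $v$. If the address turns out to be $a$, then $E$ checks that the next address has:

- digit 0 at each index below $i$;
- digit $v+1$ at index $i$;
- $\beta_j=1$ at each index $j>i$.

If there was no such $i$, it checks that all digits of the next address are 0. At most two records are stored at a time, and each has $O(dr)$ possible values.

*Condition 2.* The automaton keeps a buffer with the first three cell symbols starting from the most recent block with address $a$. On completing the next block with address $a$, if the buffer is full, it stores $f$ of the buffer and compares this value with the cell symbol of the following block, if there is one. In either case it restarts the buffer with the current cell symbol. This needs constant memory.

A failed check sets a permanent flag. The automaton $E$ accepts when $V$ accepts and the flag is set. Hence it accepts $(\chi(w),\bar y)$ exactly when $a$ is an address and $w$ fails test $a$. This proves (E2). The number of states is polynomial in $n,r,g,h$. ∎

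### 4.3 The reductions

Suppose we are given a fixed number of DFAs and an explicit set $\Lambda'$ of columns. Any Boolean combination of their languages, restricted to words over $\Lambda'$, has a DFA of size polynomial in these data: add sink states and take the product. So all the NFH below are deterministic and have alphabet $\{0,1\}$.

**(I) Nonemptiness for $\exists^*\forall^*$.** Let $G$ use the $m2^d$ columns $(\mathbf e_\gamma,\beta)$ with $\beta\in\{0,1\}^d$. It accepts when $V$ accepts $\bar x$ and $E$ rejects $(\bar x,\bar y)$. Then
$$\exists\bar x\,\forall\bar y.\,G\ \text{ is nonempty}\iff M\text{ accepts }u.$$

If $w$ is good, then $S_w$ is accepted with $\bar x=\chi(w)$. No padding occurs here, since all words of $S_w$ have the same length. Conversely, suppose $S$ is accepted. Its witness $\bar x$ equals $\chi(w)$ for some $w\in F$. Then $S_w\subseteq S$, so $w$ is good by (E2).

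**(II) Universality for $\forall^*\exists^*$.** Fix $\gamma_0\in\Gamma$. Let $E'$ accept when $\bar x\notin\chi(F)$ and $y_1=\dots=y_d=x_{\gamma_0}$. It needs at most $3^m$ labels. Let $U$ accept the union of the languages of $E$ and $E'$. It needs at most $m2^h+3^m$ labels. Then
$$\forall\bar x\,\exists\bar y.\,U\ \text{ is not universal}\iff M\text{ accepts }u.$$

If $w$ is good, then $S_w$ is rejected, as witnessed by $\bar x=\chi(w)$. Conversely, suppose $\bar x$ witnesses the rejection of some $S$. Because of $E'$, we have $\bar x=\chi(w)$ with $w\in F$. Then $S_w\subseteq S$, so $w$ is good by (E2).

**(III) Containment $\exists^*\subseteq\exists^*$.** We have
$$\mathfrak L(\exists\bar x.\,V)\not\subseteq\mathfrak L(\exists\bar x\,\exists\bar y.\,E)\iff M\text{ accepts }u.$$

A counterexample contains $S_w$ for some $w\in F$, and this $w$ is good by (E2).

Conversely, let $w$ be good. The left NFH accepts $S_w$. Suppose that $E$ accepts a tuple $(\bar x,\bar y)$ of words from $S_w$. By (E1), $\bar x=\chi(w')$ for some $w'\in F$, so each $x_\gamma$ begins with $\chi_\gamma(H)$. The only word of $S_w$ with this prefix is $\chi_\gamma(w)$. Hence $\bar x=\chi(w)$, which contradicts (E2). So $S_w$ is a counterexample.

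**(IV) Containment $\forall^*\subseteq\forall^*$.** Complement $E$ and $V$ over their full column alphabets, which have at most $3^{m+d}$ elements. Taking complements in (III) gives
$$\mathfrak L(\forall\bar x\,\forall\bar y.\,\overline E)\not\subseteq\mathfrak L(\forall\bar x.\,\overline V)\iff M\text{ accepts }u.$$

**Choice of parameters.** Let $\lambda=\lceil\log n\rceil$, and let $\alpha$ be a positive integer constant. Recall that $m=gr+|C|$ and $d=gh$.

| Reduction | $(r,g,h)$ | Labels, at most | $N=r^{gh}$ | Hard for |
|---|---|---|---|---|
| I | $(2^\lambda,\ 1,\ \alpha\lambda)$ | $m2^d$ | $2^{\alpha\lambda^2}$ | $\mathsf Q_{\log}$ |
| II | $(2,\ \alpha\lambda,\ \lambda)$ | $m2^h+3^m$ | $2^{\alpha\lambda^2}$ | $\mathsf Q_{\log}$ |
| III | $(2,\ n^\alpha,\ 1)$ | $m2^h$ | $2^{n^\alpha}$ | EXPSPACE |
| IV | $(\lambda,\ 1,\ \alpha\lambda)$ | $3^{m+d}$ | $2^{\alpha\lambda\log\lambda}$ | $\mathsf Q_{\log\log}$ |

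In each row, $r$, $g$, $2^h$ and the number of labels are polynomial in $n$. So each construction takes polynomial time. For any language in the class in the last column, a sufficiently large $\alpha$ gives $N>\sigma(n)$. Since these classes are closed under complement, all four hardness claims follow.

### 4.4 The earlier PSPACE argument

For a prefix $\exists^m\forall^d$, the proof of [1, Theorem 6] takes the product of $m^d$ copies of the automaton. It then uses the fact that the automaton must have size exponential in $d$ to conclude that polynomial space suffices. But the base of that exponential does not grow with $m$. In reduction (I), the automaton has polynomial size while $m^d=n^{\Theta(\log n)}$. The proof of [1, Theorem 7] makes the same step.

The PSPACE bound cannot be rescued by counting the whole column alphabet $(\Sigma\cup\{\#\})^k$ in the input size. Apply construction (I) with the parameters of row IV. It then has $O(\log n)$ variables, so its whole column alphabet has polynomial size. Under that size measure the problem is still $\mathsf Q_{\log\log}$-hard, and hence outside PSPACE.

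## 5. Two variables and two states

Let $R$ be the binary relation accepted by an NFA $A$. The NFH $\forall x\exists y.\,A$ is nonempty if and only if $R$ has an infinite path, with repeated vertices allowed. Indeed, the vertices of such a path form an accepted hyperword, and in an accepted hyperword one can choose successors forever.

Call $R$ *nonshrinking* if $(v,v')\in R$ implies $1\le|v|\le|v'|$. The next lemma is a variant of the result of [4]. We include a proof because our paths may start anywhere.

**Lemma 9.** *The existence of an infinite path is $\Sigma^1_1$-hard for nonshrinking relations accepted by NFAs.*

*Proof.* By Kleene's normal form [9], every $\Sigma^1_1$ set reduces to the following question: given a total Turing machine $M$ deciding a tree $\mathcal T\subseteq\mathbb N^{<\omega}$, does $\mathcal T$ have an infinite branch? Code the sequence $(j_1,\dots,j_k)$ as $0^{j_1}1\cdots0^{j_k}1$.

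A vertex represents a triple $(z,K,t)$, where $z$ is such a code, $K$ is a configuration of $M$, and $t$ is a unary counter. The three components are written on parallel tracks, and extended by a filler letter to an arbitrary common length. The edges are the nonshrinking pairs of the following two kinds.

1. $(z,K,t+1)\to(z,K',t)$, where $K'$ is the successor configuration of $K$.
2. $(z,K,t)\to(z0^j1,K',t')$, where $K$ is accepting, $K'$ is the initial configuration on $z0^j1$, and $j,t'$ are arbitrary.

An NFA for this relation is computable from $M$.

An infinite branch of $\mathcal T$ gives an infinite path, by choosing each counter and each length large enough. Conversely, the counter forces an infinite path to use infinitely many edges of the second kind. Between two successive such edges, the path follows a genuine accepting computation on the current $z$. These codes form a strictly increasing chain in $\mathcal T$. ∎

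We now reduce the number of states to two, by storing a run in the letters and checking it one bit at a time. Small state bounds are known for iterated transducers that generate languages from a fixed start word [10]. Here there is no fixed start word, so the construction must also force all positions to check the same bit at the same time.

**Lemma 10.** *From an NFA for a nonshrinking relation $R$, one can compute a two-state DFA whose relation has an infinite path if and only if $R$ does.*

*Proof.* Normalize the NFA as follows. It has a single initial state $\iota$, with no incoming transitions. It has a single accepting state $\varphi\ne\iota$, with no outgoing transitions. No label has $\#$ as its second component.

Let the other states be $p_1,\dots,p_\rho$, and put $L=\rho+4$. Give the states distinct codes of length $L$:
$$\langle\iota\rangle=0^L,\qquad\langle\varphi\rangle=1^L,\qquad\langle p_i\rangle=11\,0^i\,1\,0^{\rho+1-i}.$$
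Number the bits of a code from $0$ to $L-1$.

The new letters are the pairs $(\theta,j)$, where $\theta$ is a transition of the NFA and $j\in\{0,\dots,L-1\}$ is a *phase*. The new DFA has initial state 0 and accepting state 1. For each $\theta=(p,(a,b),p')$ and each $j$, it has a transition from $\langle p\rangle_j$ to $\langle p'\rangle_j$ on the column $(\xi,(\theta,j))$ in exactly these cases:

- $j>0$ and $\xi=(\theta,j-1)$;
- $j=0$ and $\xi=(\theta',L-1)$, where the label of $\theta'$ has second component $a$;
- $j=0$ and $\xi=a=\#$.

The second component of a column determines both endpoints of its transition, so the automaton is deterministic.

Suppose $v_0,v_1,\dots$ is an $R$-path. For each $t$, choose an accepting run $\theta_1\cdots\theta_k$ on $(v_t,v_{t+1})$, and put
$$W_{tL+j}=(\theta_1,j)\cdots(\theta_k,j)\qquad(0\le j<L).$$
The DFA accepts each pair of consecutive words. On the pair whose second word is $W_{tL+j}$, its run consists of the $j$-th bits of the states in the chosen run.

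Conversely, let $W_0,W_1,\dots$ be any infinite path of the new relation. The word $W_1$ is nonempty, since state 0 is not accepting. Positions never disappear, and new positions appear in phase 0. The phase of each position increases by 1 modulo $L$ at every step. Its stored transition can change only when the phase returns to 0.

*Claim: in each $W_t$, all positions have the same phase.*

Consider adjacent positions $i$ and $i+1$. For all large $t$, let $\beta_t$ be the state of the DFA between these positions, in its run on $(W_{t-1},W_t)$. The bit sequence $\beta$ has two descriptions.

- It is eventually a concatenation of codes of the target states stored at position $i$. These codes start at the times when position $i$ has phase 0. No target is $\iota$, so each of these codes begins with 1. Hence $0^L$ eventually does not occur in $\beta$.
- It is eventually a concatenation of codes of the source states stored at position $i+1$. These codes start at the times when position $i+1$ has phase 0. No source is $\varphi$, so each of these codes ends with 0. Hence $1^L$ eventually does not occur in $\beta$.

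Both descriptions therefore eventually use only the codes of $p_1,\dots,p_\rho$. In a concatenation of those codes, the factor $11$ occurs exactly at the starts of codes. So the two positions eventually have the same phase. Their phase difference is constant, so it is zero whenever both exist. This proves the claim.

Now take $t\ge1$ such that $W_t$ has phase 0. By the claim, no position is added during the next $L-1$ steps. So $W_t,\dots,W_{t+L-1}$ all store the same transition sequence $\theta_1\cdots\theta_k$.

Acceptance of $(W_{t+j-1},W_{t+j})$ gives three facts about bit $j$ of the codes:

- it is 0 for the source of $\theta_1$;
- it is the same for the target of $\theta_i$ and the source of $\theta_{i+1}$, for each $i<k$;
- it is 1 for the target of $\theta_k$.

These facts hold for every $j<L$. Hence $\theta_1\cdots\theta_k$ is an accepting run of the original NFA. Let $v$ be the word formed by the second components of its labels.

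The next $L$ words likewise store an accepting run, whose second components form a word $v'$. By the rules for phase 0, its first components spell $v$ followed by padding. Thus $(v,v')\in R$. Repeating this argument gives an infinite $R$-path. ∎

## 6. Completing the proofs

### Theorem 1

**(a)** Lemmas 9 and 10 give $\Sigma^1_1$-hardness for deterministic two-state $\forall\exists$-NFH. Binary coding gives hardness for deterministic NFH over two letters. Unused variables extend both results to every class with $\forall$ before $\exists$. The upper bound is in Section 3.

A one-state NFH is nonempty if and only if its state is both initial and accepting, in which case it accepts $\{\varepsilon\}$.

Over a one-letter alphabet, identify words with their lengths. The column of $(n_1,\dots,n_k)$ at position $i$ is determined by the comparisons $i<n_j$. The existence of an accepting run is therefore expressible in monadic second-order logic over $(\mathbb N,<)$. So is the existence of an accepted nonempty set $S$. This theory is decidable by Büchi's theorem [11].

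**(b)** Combine Section 3 with reduction (I).

**(c)** The upper bounds are in Section 3. For hardness, we reduce from nonemptiness of an intersection of DFAs over $\{0,1\}$, which is PSPACE-complete [12]. After repeating automata if necessary, index them as $D_j$ with $j\in\{0,1\}^h$.

For $\exists^*\forall$, use the prefix $\exists(x_j)_j\,\forall y$. Accept when, for some word $w$, we have $x_j=jw$ for all $j$, and $y=j'w$ with $w\in L(D_{j'})$. Hardness of this case is also shown in [1].

For $\exists\exists\forall^*$, use the prefix $\exists x_0\exists x_1\forall y_1\cdots\forall y_h$. Accept when, for some word $w$ and bits $j_1,\dots,j_h$, we have $x_0=0w$, $x_1=1w$, $y_i=j_iw$ for all $i$, and $w\in L(D_{j_1\cdots j_h})$.

Both NFH have polynomial size. Each is nonempty exactly when the intersection is nonempty. Unused variables give the other cases.

**(d)** The case $q=0$ is [1, Theorem 5]. If $p\le1$, only singletons need to be considered. We may then make all quantifiers universal and apply the same theorem. If $p$ and $q$ are both fixed, the algorithm of Lemma 6 tracks a constant number of tuples, all of which must be accepted. Guessing one run for each takes logarithmic space. NL-hardness is inherited from NFA nonemptiness. ∎

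### Theorem 2

The upper bounds are in Section 3. For unary $b$, use reduction (I) with $b=m$.

For binary $b$, take an exponential-space machine as in Section 4.1, and choose $N=2^d>\sigma(n)$ with $d$ polynomial in $n$. Write $z_{i,j}=z_{iN+j}$ for $0\le j<N$. Then
$$z_{i+1,j}=f(z_{i,j-1},z_{i,j},z_{i,j+1}),$$
with the second index taken modulo $N$.

A *history for cell $j$* is the $d$-bit representation of $j$, least significant bit first, followed by triples $(c_i^-,c_i,c_i^+)\in C^3$ for $i=0,\dots,T$. We require that:

- $c_0=z_{0,j}$;
- $c_{i+1}=f(c_i^-,c_i,c_i^+)$ for $i<T$;
- if $j=1$, then $c_T$ carries the accepting state.

Let $R$ relate a history for $j$ to a history for $j+1\bmod N$ when they have the same length and their triples overlap. Writing $\tilde c$ for the symbols of the second history, this means $c_i^+=\tilde c_i$ and $\tilde c_i^-=c_i$ for all $i$. The relation $R$ has a DFA of polynomial size, because $z_{0,j}$ is blank for all $j>n$.

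Consider the NFH $\forall x\exists y.\,R$ with bound $b=N$. If $M$ accepts, the $N$ true cell histories form an accepted hyperword.

Conversely, every accepted hyperword contains a history for every cell. If it has at most $N$ words, it contains exactly one for each cell, and cyclically consecutive histories are related by $R$. By induction on $i$, the history for cell $j$ has $c_i=z_{i,j}$. The history for cell 1 then shows that $M$ accepts. ∎

### Theorems 3 and 4

All upper bounds are in Section 3.

For universality, $\mathsf Q_{\log}$-hardness is reduction (II). PSPACE-hardness follows from NFA universality, since each of $\forall x.A$ and $\exists x.A$ is universal exactly when $A$ is. Complementing the NFH of Theorem 1(a) gives $\Pi^1_1$-hardness for every class with $\exists$ before $\forall$.

For containment, the lower bounds are as follows.

- Reduction (III) gives all four EXPSPACE entries.
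- Reduction (IV) gives the $\mathsf Q_{\log\log}$ entry.
- Emptiness is containment in an always-rejecting NFH, and universality is containment of an always-accepting NFH. Both kinds of NFH exist in every prefix class. So Theorems 1 and 3 give the two $\mathsf Q_{\log}$ entries and the $\Pi^1_1$ cases.
- The two PSPACE entries are from [1, Theorem 16]. ∎
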